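\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\size}{\mathsf{S}}
\newcommand{\rev}{\mathbf{rev}}
\newcommand{\R}{\mathbb{R}}

\title{Range Sums and Manhattan Networks\\ below the Divide-and-Conquer Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multidimensional divide-and-conquer computes all dominance sums of $n$ weighted points in $\R^d$ with $O(n\log^{d-1}n)$ additions, and gives Manhattan networks of the same size. This is optimal in the plane. We show that, for Manhattan networks and for idempotent addition, it is not optimal in any dimension $d\ge4$.
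\begin{enumerate}
\item For $d\ge3$, the sums over $n$ axis-parallel boxes can be computed with $O(n\log^{d-1}n/(\log\log n)^{d-3})$ additions in any idempotent commutative semigroup. This is within a factor $O((\log\log n)^2)$ of Chazelle's lower bound.
\item The same bound holds for the size of Manhattan networks in $\R^d$, and of Steiner $3$-TC-spanners of $d$-dimensional posets.
\item For $d\ge4$, uniformly random points and worst-case boxes, the number of additions needed is $\Theta(n(\log n/\log\log n)^{d-1})$. Thus Chazelle's bound is tight for such points.
\end{enumerate}
The first two results come from a small piercing set adapted to the input, which lets many levels of a recursion share one gadget. The third uses products of bit-reversal matrices.
\end{abstract}

\section{Introduction}

We are given $n$ points and $n$ axis-parallel boxes in $\R^d$, where $d$ is fixed. Each point carries a weight, and we want the total weight in each box. The additions must be scheduled without looking at the weights. When addition is commutative and idempotent (maximum, Boolean OR, set union), a point may be counted more than once, and a schedule is just a directed graph with the right reachability relation.

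\begin{Definition}
Let $P$ and $Q$ be disjoint finite sets, called sources and sinks. A \textbf{network} for a relation $E\subseteq P\times Q$ is a directed acyclic graph containing $P\cup Q$, in which no edge enters a source or leaves a sink, and in which $p\in P$ reaches $q\in Q$ if and only if $(p,q)\in E$. Its size is its number of edges, and its depth is the length of its longest path.

For a set $P$ of $n$ points in $\R^d$, let $\size(P)$ be the least $s$ such that, for every set $Q$ of at most $n$ boxes, the relation ``$p$ lies in $q$'' has a network of size at most $s$.
\end{Definition}

Bentley's divide-and-conquer method~\cite{Bentley} gives networks of size $O(n\log^{d-1}n)$ when the boxes are orthants, and general boxes cost at most an inverse-Ackermann factor more~\cite{Yao}. Chazelle~\cite{ChOff} proved that $\size(P)=\Omega(n(\log n/\log\log n)^{d-1})$ for some $P$. In the plane, the answer for orthants is $\Theta(n\log n)$, so there the factor $\log\log n$ is an artefact of his proof. To our knowledge, it has remained open whether the same is true in higher dimensions, and no upper bound of $o(n\log^{d-1}n)$ was known for any $d$, even for orthants. We answer this question in the negative for every $d\ge4$.

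\begin{Theorem}[Main result]\label{thm:main}\
\begin{enumerate}
\item[(a)] (Arbitrary points) If $d\ge3$, then every set $P$ of $n$ points in $\R^d$ has
\[\size(P)=O\!\left(\frac{n\log^{d-1}n}{(\log\log n)^{d-3}}\right).\]
\item[(b)] (Uniform points) If $d\ge4$ and $P$ consists of $n$ independent uniform points of $[0,1]^d$, then with probability $1-o(1)$,
\[\size(P)=\Theta\!\left(n\left(\frac{\log n}{\log\log n}\right)^{d-1}\right).\]
\end{enumerate}
\end{Theorem}

\noindent\emph{Remark (i).} We do not determine the worst case exactly: a factor $(\log\log n)^2$ separates part (a) from Chazelle's bound. In part (b), the new half is the upper bound.

\noindent\emph{Remark (ii).} Our networks may join a source to a sink by several paths, so idempotence is essential. We claim nothing for ordinary addition of numbers. The constructions take polynomial time, but the quantity we bound is the size of the network.

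\subsection{Motivation and Related Work}

The case of orthants has been studied under two other names. A \emph{Manhattan network} for $P\subseteq\R^d$ is a geometric graph with axis-parallel edges, whose vertices include $P$, and in which any two points of $P$ are joined by a path of length equal to their $\ell_1$ distance. Edges may cross. Gudmundsson, Klein, Knauer and Smid~\cite{GKKS} constructed such networks with $O(n\log^{d-1}n)$ vertices and edges, and showed that this is optimal for $d=2$. The planar lower bound is closely related to Wilber's bounds for binary search trees~\cite{Wilber,KS}.

A \emph{Steiner $k$-TC-spanner} of a poset is a directed graph containing its elements, in which an element $u$ reaches an element $v$ if and only if $u\le v$, and then does so within $k$ steps. For posets of dimension $d$, Atallah \emph{et al.}~\cite{Atallah} obtained $O(n\log^{d-1}n)$ edges with $k=2d+O(\log^*n)$. De Santis \emph{et al.}~\cite{DeSantis} obtained $O(n\log^{d-1}n\log\log n)$ edges with $k=3$. Berman \emph{et al.}~\cite{Berman} showed that the answer for $k=2$ is $\Theta(n\log^dn)$, and proved a lower bound of $\Omega(n\log^{\lceil(d-1)/k\rceil}n)$ for $k\ge3$.

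\begin{Theorem}\label{thm:manhattan}
Let $d\ge3$. Every set of $n$ points in $\R^d$ has a Manhattan network, and every $n$-element poset of dimension $d$ has a Steiner $3$-TC-spanner, with $O(n\log^{d-1}n/(\log\log n)^{d-3})$ vertices and edges.
\end{Theorem}

Our starting point is the work of Gajjar and Radhakrishnan~\cite{GR} on distance-preserving subgraphs of interval graphs. Their lower bound analyses a Manhattan graph whose terminals form the bit-reversal permutation matrix. Their upper bound is a divide-and-conquer construction in which one path hops onto another and shares its last edge. They do not consider range sums or higher dimensions. Section~\ref{sec:tech} notes a resemblance between their rectangles and ours.

Faster algorithms are known in models that inspect the weights, such as maxima by comparisons~\cite{GBT} and counting on a word RAM~\cite{CP}. These do not produce networks. From the RAM literature we borrow the use of trees of large degree to shrink the range of a coordinate~\cite{JMS}. Overlapping sums over uniform points were used by Chazelle~\cite{ChII} and Afshani~\cite{Afshani} in static data structures. There a stored sum costs one unit however it is obtained, whereas we pay for computing it.

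\subsection{The Clearance Problem}

The following application is due to Atallah \emph{et al.}~\cite{Atallah}. An organisation has $n$ clearance classes, each described by $d$ numerical attributes and each holding a secret key. A class may read the documents of another if it is at least as high in every attribute. The organisation can publish a \emph{token} that lets the holder of one key derive a second key, and it may invent auxiliary keys. It wants to publish few tokens and to keep derivations short.

Keys and tokens are the vertices and edges of a Steiner TC-spanner. For $d\ge4$, Theorem~\ref{thm:manhattan} gives derivations of three steps with asymptotically fewer tokens than were known to suffice for derivations of any length.

\subsection{Our Techniques}\label{sec:tech}

We pierce families of rectangles resembling those of~\cite{GR}, where the $k$ points of the bit-reversal matrix span $\frac12k\log k$ rectangles, one for each edge of a hypercube. The rectangles are classified by a lowest common ancestor, and each is shown to need an \emph{edge} of its own. They do not need \emph{vertices} of their own in the same sense. Rectangles from different levels overlap so much that $O(k)$ points pierce them all. An expensive gadget placed at such a point can serve many levels of the recursion, provided we let paths from different levels meet there. By transitivity, such meetings never create a false dominance.

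\textit{Arbitrary Points:} We treat $d-2$ coordinates using trees of degree $(\log n)^{\Omega(1)}$. What remains is a planar problem in which points have colours, and only certain pairs of colours may be connected. We cannot afford a colour-testing gadget for every rectangle. Our key lemma builds, for an arbitrary planar point set, a small set of \emph{hubs} that pierces the relevant rectangles as the bit-reversal matrix does. The gadgets go at the hubs.

\textit{Uniform Points:} Here the hubs form a product of two bit-reversal matrices. Such a product pierces boxes of $\Theta(\log^2n)$ shapes. Yet its own dominance order needs only $O(\log n)$ edges per hub, because a path can move in one plane and then in the other. We spend the factor saved on extra hubs, so that each point has to be joined to fewer of them.

\section{Basic Facts about Networks}

Logarithms are to base $2$. We write $L=\lceil\log 2n\rceil$, and assume that $n$ is large in terms of $d$. For points, $p<q$ and $p\le q$ are meant coordinatewise. We may replace coordinates by distinct ranks: ties are broken with sources first for the relation $\le$, and with sinks first for the relation $<$. The following facts are standard.

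\begin{Fact}\label{f:union}
Networks for $E_1,\dots,E_r$, glued at their common sources and sinks, form a network for $E_1\cup\dots\cup E_r$. Its depth is the largest of their depths.
\end{Fact}

\begin{Fact}\label{f:plane}
For $k\ge2$ sources and sinks in the plane, the relation $\le$ has a network of size $O(k\log k)$.
\end{Fact}

\begin{Fact}\label{f:range}
Let $b\ge2$, let $m$ points in $\R^k$ be given, and let $\tau=1+\log_bm$. There is a graph on these sources with $O(m\tau^{k-1})$ edges, to which a sink for any box can be added using $O((b\tau)^{k-1}\log 2m)$ edges.
\end{Fact}

For Fact~\ref{f:plane}, run a directed path up the median vertical line, join to it the sources on the left and the sinks on the right, and recurse. For Fact~\ref{f:range}, take a $b$-ary tree on each of the first $k-1$ coordinates. For each tuple of nodes, take a balanced binary tree on the points belonging to it, ordered by the last coordinate.

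\section{Proof of the Bound for Arbitrary Points}

In a \emph{coloured} problem, every source and sink has a colour in $\{1,\dots,B\}$, and we are given a set $M$ of \emph{allowed} ordered pairs of colours. The coloured version of a relation keeps only those pairs whose colours are allowed. We begin with the following special case, and then derive Theorem~\ref{thm:manhattan} and Theorem~\ref{thm:main}(a) from it.

\begin{Lemma}\label{l:planar}
Consider $m\le2^h$ sources and sinks in the plane, with $2\le B\le h^{1/12}$ colours. The coloured dominance relation has a network of depth at most $3$ and size $O(mh\log h)$.
\end{Lemma}

\subsection{Preliminaries}

Increasing $h$ by at most a constant factor, assume that $h=g^2$ for an integer $g$. Put $N=B^4$. All $y$-coordinates are distinct, and the $x$-coordinates are distinct leaves of a complete binary tree of height $h$.

For a node $v$, let $I_v$ be the interval of leaves below $v$. Let $\Lambda_v$ list the sources and sinks with $x\in I_v$, in increasing order of $y$. A \emph{gap} of $v$ is the open interval between the $y$-coordinates of two consecutive points of $\Lambda_v$. It is \emph{alternating} if these points lie below different children of $v$.

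For each internal node $v$, cut $\Lambda_v$ into \emph{blocks} of $N$ consecutive points, the last of which may be shorter. A gap is \emph{in} a block if both its end points are. If a block has points below the left child of $v$, then the one with the largest $x$-coordinate is its \emph{pivot}. The \emph{column} of the block is the first node after $v$, on the path from $v$ to the pivot, whose depth is a multiple of $g$. Every block with an alternating gap has a pivot.

\subsection{Hubs}

\begin{Lemma}[Key lemma]\label{l:hubs}
There is a set of at most $4Ngm$ points, called hubs, with the following property. For every block, with column $c$, and every alternating gap $G$ in that block, some hub lies in $I_c\times G$.
\end{Lemma}

There can be about $g^2m$ such rectangles, so a hub has to serve many of them.

\begin{proof}
Fix $r\in\{0,\dots,g-1\}$. We use $2Nm$ hubs for the nodes whose depth is $r$ modulo $g$, and for the gaps that lie above the pivot of their block. Gaps below the pivot are symmetric, and summing over $r$ then gives the lemma.

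For a node $v$ of depth $j<h$, call its descendants of depth $\min(j+g,h)$ its \emph{heirs}. The heir containing the pivot of a block is the column of that block or a descendant of it. So it suffices to place a hub in that heir.

Each hub gets its $y$-coordinate at the start and then travels down the tree, from a node to one of its heirs. When it stops at a node $u$, it takes any $x$-coordinate in $I_u$. We begin by putting $2N$ hubs in every gap of every node of depth $r$, which uses at most $2Nm$ hubs. We maintain the following invariant.
\begin{quote}
At each node of depth $r,r+g,r+2g,\dots$, every gap holds $2N$ hubs whose $y$-coordinates lie in that gap.
\end{quote}

Suppose the invariant holds at $v$. Split $\Lambda_v$ into maximal runs $R_1,\dots,R_k$ of points lying in the same heir. A gap inside a run is also a gap of the heir, and its hubs move there. For $1\le i<k$, let $G_i$ be the gap between $R_i$ and $R_{i+1}$. Every alternating gap is one of these.

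Let $A_i$ be the gap, in the heir of $R_i$, that starts at the top point of $R_i$. If that heir has no higher point, let $A_i$ be the ray above $R_i$; hubs sent to a ray enter the heir and stop there. Every gap of an heir that still needs hubs is some $A_i$ with $i\le k-2$. Since neighbouring runs lie in different heirs, $G_i$ is contained in $A_i$, and also in $A_{i-1}$ if $i>1$.

Start with the following plan. Each $G_i$ sends $N$ hubs to $A_i$ and $N$ hubs to $A_{i-1}$, except that the second batch of $G_1$ stops at $v$. Then each $A_i$ with $i\le k-2$ receives $2N$ hubs.

Now let $G_i$ be a gap in a block, lying above its pivot. Let $\pi\le i$ be the largest index such that $R_\pi$ lies in the heir of the pivot. Then $G_i\subseteq A_\pi$, and we want $G_i$ to send a hub to $A_\pi$. If $\pi\ge i-1$, the plan already does so. Otherwise, we make the following \emph{exchange}:
\begin{itemize}
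\item one hub of $G_i$ that was meant for $A_{i-1}$ goes to $A_\pi$;
\item for each $j$ with $\pi<j<i$, one hub of $G_j$ that was meant for $A_{j-1}$ goes to $A_j$.
\end{itemize}
Each of $A_\pi,\dots,A_{i-1}$ loses one hub and gains one, so all totals are unchanged.

The gaps involved in this exchange lie between the pivot and the top of $G_i$, and hence in the block of $G_i$. A block has at most $N-1$ gaps, so each $G_j$ takes part in at most $N-1$ exchanges. All the exchanges can therefore be made with distinct hubs. Afterwards, each $G_j$ still sends a hub to $A_j$ and, if $j>1$, to $A_{j-1}$. Thus every requirement at $v$ is met, and the invariant holds at its heirs.
\end{proof}

\subsection{Coloured Dominance in the Plane}

\begin{proof}[Proof of Lemma~\ref{l:planar}]
Let $p<q$ be a source and a sink whose colours are allowed, and let $v$ be the lowest common ancestor of their $x$-coordinates. Then $p$ is below the left child of $v$, and $q$ is below the right child. Accordingly, when working at $v$, we attach only sources below its left child and sinks below its right child. We build a network for each of three cases. None of them connects a pair outside the relation, so Fact~\ref{f:union} combines them.

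\medskip\noindent\emph{Case 1: $p$ and $q$ are in different blocks of $v$.}
Put $N_0=N$ and $N_{i+1}=N_i\lfloor\sqrt{N_i}\rfloor$. Since $N\ge16$, we have $N_i\ge m$ for some $i=O(\log h)$. Cut $\Lambda_v$ into \emph{$i$-pieces} of $N_i$ consecutive points, the last possibly shorter. These partitions are nested, and the $0$-pieces are the blocks.

Give each piece an entry vertex and an exit vertex for every colour. Join each source in the piece to the entry of its colour, and join the exit of each colour to the sinks of that colour in the piece. Whenever $Z$ and $Z'$ are $i$-pieces in the same $(i+1)$-piece, with $Z$ lower than $Z'$, join the entries of $Z$ to the exits of $Z'$ according to $M$. This connects exactly the pairs of Case~1.

An $(i+1)$-piece with $f\ge2$ parts has at least $fN_i/2$ points. It receives at most $f^2B^2\le f\sqrt{N_i}\,B^2\le fN_i$ edges from entries to exits. Hence each $i$ costs $O(|\Lambda_v|)$, and the total over all $i$ and $v$ is $O(mh\log h)$.

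\medskip\noindent\emph{Case 2: $p$ and $q$ are in the same block, and $p$ is outside its column $c$.}
Give each hub of Lemma~\ref{l:hubs} an entry and an exit for every colour, joined according to $M$. This takes at most $4NgmB^2=4B^6gm\le4mh$ edges.

In each block, arrange the alternating gaps in a balanced binary search tree, and choose a hub in $I_c\times G$ for each such gap $G$. Searching for the $y$-coordinate of a point visits $O(\log N)$ gaps. Join each source outside $c$ to the hubs of the visited gaps above it, at the entry of its colour. Join to each sink the hubs of the visited gaps below it, from the exit of its colour. Over all nodes, this takes $O(mh\log N)=O(mh\log h)$ edges.

By the choice of the pivot, these sources lie to the left of $I_c$. The sinks lie to its right. So a source $p'$ is joined to a hub $t$ only if $p'<t$, and $t$ is joined to a sink $q'$ only if $t<q'$. Every path through a hub is therefore correct, \emph{even if its first and last edges were created at different nodes of the tree}.

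Finally, there is an alternating gap between $p$ and $q$. Of the gaps between them, the one closest to the root of the search tree is visited by both searches. Its hub connects $p$ to $q$.

\medskip\noindent\emph{Case 3: $p$ and $q$ are in the same block, and $p$ is in its column $c$.}
For every node $c$ whose depth is a positive multiple of $g$, every $u\in\Lambda_c$ and every colour $a$, create a vertex $(c,u,a)$. Consider $u$ and the (at most) $N-1$ points just before it in $\Lambda_c$. Join to $(c,u,a)$ those sources among them whose colour forms an allowed pair with $a$. This takes at most $gmBN\le mh$ edges.

For each sink $q'$ of a block with column $c$, let $u$ be the highest point of $\Lambda_c$ below $q'$, if there is one. Join $(c,u,a)$ to $q'$, where $a$ is the colour of $q'$. This takes at most $mh$ edges, and the resulting paths are correct. All points of $\Lambda_c$ between $p$ and $q$ lie in their common block, which has at most $N$ points. So $p$ is connected to $q$.

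\medskip In all three cases, paths have at most three edges.
\end{proof}

\subsection{Generalizing to all Dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:manhattan}]
Take $n$ sources and $n$ sinks in $\R^d$, with distinct ranks as coordinates. Let $b=\lfloor L^{1/(12d)}\rfloor$, and write the first $d-2$ coordinates in base $b$, using $O(L/\log L)$ digits each.

For each choice of a proper prefix in each of these coordinates, form a planar instance from the points having those prefixes. A point is placed at its last two coordinates. Its colour is the tuple of the $d-2$ digits that follow the prefixes. A pair of colours is allowed if the first is smaller in every position.

We have $p<q$ if and only if the pair is related in one of these instances, namely the one given by its longest common prefixes. Each point is in $O((L/\log L)^{d-2})$ instances. Lemma~\ref{l:planar} with $h=L$ thus gives a dominance network of depth at most $3$ and size
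\[O\big(n(L/\log L)^{d-2}\cdot L\log L\big)=O\big(nL^{d-1}/(\log L)^{d-3}\big).\]
Delete the auxiliary vertices that lie on no path from a source to a sink.

For a poset, embed it in $\R^d$ with distinct coordinates, and take the network for $<$ between two copies of it. Identifying the two copies of each element gives a Steiner $3$-TC-spanner, by transitivity.

For a Manhattan network, take the network for $\le$ between two copies of $P$. Place each vertex at the coordinatewise maximum of the sources that reach it. Sources and sinks land at their own positions, and no coordinate decreases along an edge. Replace each edge by a monotone path of at most $d$ axis-parallel segments. This serves all pairs $p\le q$. Repeat for each of the $2^d$ reflections of the axes.
\end{proof}

\subsection{Generalizing to all Boxes}

A hub may pass on sources that lie far away, which is harmful if the box is bounded on both sides. We therefore confine the hubs to small subproblems.

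\begin{Lemma}\label{l:rect}
Consider a total of $m\le2^L$ points and axis-parallel rectangles in the plane, with $2\le B\le L^{1/36}$ colours. The coloured containment relation has a network of size $O(mL\log L)$.
\end{Lemma}

\begin{proof}
Let $T=\lceil L^{1/3}\rceil$ and $F=2^T$. Build an $F$-ary tree of height $O(L/T)$ on the $x$-ranks of the points. At each internal node, sort its points by $y$ and cut them into \emph{chunks} of $F^4$ points, the last possibly shorter. We prepare for three kinds of queries, each of which carries a rectangle colour.

\emph{Table queries} specify a range of children and a range of chunks, at a node with $k\ge3$ chunks. Create a vertex for each triple (chunk, child, point colour), fed by its points. From these, feed a vertex for each triple (chunk, range of children, rectangle colour). For each range of children and each colour, build vertices for all runs of $2^i$ consecutive chunks by repeated doubling. Apart from one edge per point, this takes at most $kF^2B(FB+2L)\le kF^4$ edges, which is linear in the number of points at the node. A query takes two edges, since the two runs used may overlap.

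\emph{Quadrant queries} specify a chunk and a quadrant. For each of the four orientations, a chunk has at most $B(F^4+1)^2$ inequivalent queries. Merge equivalent queries and apply Lemma~\ref{l:planar} with $h=10T$. This costs $O(T\log L)$ per point and per query.

\emph{General queries} specify a chunk and any rectangle. Apply Fact~\ref{f:range}, with $b=k=2$, to each colour class of the chunk. This costs $O(T)$ per point and $O(BT^2)=O(L)$ per query.

Each point is in $O(L/T)$ chunks, so it is charged $O(L\log L)$ in all.

Now let $R$ be a rectangle. If its $x$-range contains at most one leaf, then at most one edge suffices. Otherwise, start at the lowest node $u$ that spans its $x$-range, and process a node as follows. If the $y$-range of $R$ contains points of at most two chunks, make a general query in each of them and stop. If not, consider the children lying entirely in the $x$-range of $R$. Collect their points in $R$ by one table query for the inner chunks and one query for each of the two outer chunks. Then process the children that are only partly covered.

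At $u$, the two outer queries are general queries. Below $u$, the covered children form a prefix or a suffix, and only one side of the $y$-range cuts each outer chunk. So there the outer queries are quadrant queries. The process follows at most two paths. It makes $O(1)$ general queries and $O(L/T)$ others, at a total cost of $O(L\log L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $b=\lfloor L^{1/(72d)}\rfloor$, and build a $b$-ary tree on the ranks in each of the first $d-2$ coordinates. An interval is a union of $O(L/\log L)$ pieces, each consisting of consecutive children of one node.

For each tuple of internal nodes, form a planar instance on the last two coordinates. It contains the points belonging to all these nodes, coloured by their tuples of children. It also contains a copy of each box for each of its tuples of pieces at these nodes, coloured by that tuple. A pair of colours is allowed if each child lies in the corresponding piece.

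There are at most $b^{2(d-2)}\le L^{1/36}$ colours, and each point and box occurs $O((L/\log L)^{d-2})$ times. Lemma~\ref{l:rect} and Fact~\ref{f:union} give the bound.
\end{proof}

\section{Proof of the Bound for Uniform Points}

We now prove Theorem~\ref{thm:main}(b), so $d\ge4$. A \emph{$b$-adic cell} of \emph{shape} $s\in\mathbb{Z}_{\ge0}^d$ is a box $\prod_i[a_ib^{-s_i},(a_i+1)b^{-s_i})\subseteq[0,1)^d$ with integers $a_i$. Its \emph{index} is $a$, and its \emph{level} is $|s|=\sum_is_i$.

\subsection{Products of Bit-reversal Matrices}

For $k=2^\gamma$, let $\rev(i)$ be the number obtained by reversing the $\gamma$ bits of $i$, and let
\[A_k=\{(i/k,\rev(i)/k):0\le i<k\}.\]
Every $2$-adic cell of area $1/k$ contains exactly one point of $A_k$. Indeed, one side of the cell fixes a prefix of the bits of $i$, and the other side fixes the remaining bits.

\begin{Lemma}\label{l:product}
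Let $b\ge4$ be a power of two, let $K\ge1$, and consider $m$ sources and sinks in $[0,1)^d$. There is a network of size
\[O\big(mK^{d-1}+K^{d-3}\,b^K\log b^K\big)\]
that connects only pairs $p<q$, and connects all such pairs with $\prod_i(q_i-p_i)\ge b^{2d-K}$.
\end{Lemma}

\begin{proof}
For each shape $s$ of level $K$, define the set of hubs
\[H_s=A_{b^{s_1+s_2}}\times A_{b^{s_3+s_4}}\times\prod_{i=5}^d\{0,\,b^{-s_i},\,2b^{-s_i},\dots,1-b^{-s_i}\}.\]
It has $b^K$ points, one in each $b$-adic cell of shape $s$. It depends only on the tuple $(s_1+s_2,s_3+s_4,s_5,\dots,s_d)$, so there are at most $(K+1)^{d-3}$ distinct sets.

For each distinct set, build one network for $\le$ between two copies of it. The network has $d-2$ successive stages, one for each factor. A stage consists of a copy of the network of Fact~\ref{f:plane} for that factor, for each way of fixing the other factors. The size is $O(b^K\log b^K)$.

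For each shape $s$, join a source in the cell of index $a$ to the input copy of the hub of $H_s$ in the cell of index $a+\mathbf1$. Join the output copy of the hub in the cell of index $a'-\mathbf1$ to each sink in the cell of index $a'$. Omit an edge if the cell it needs does not exist. This takes $O(mK^{d-1})$ edges, and no coordinate decreases along a path.

If $q_i-p_i\ge3b^{-s_i}$ for all $i$, then $a'-a\ge3\cdot\mathbf1$, and so $p$ reaches $q$. Given a pair as in the statement, let $s_i$ be the least integer satisfying this inequality. Then $b^{-s_i}>(q_i-p_i)/b^2$, so $b^{-|s|}>b^{-K}$. Increasing $s_1$ until $|s|=K$ gives a suitable shape.
\end{proof}

\subsection{Translating the Upper Bound to Boxes}

We may assume that the boxes have positive side lengths, and that all coordinates of points and corners are irrational numbers in $(0,1)$. Choose the parameters as follows:
\begin{itemize}
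\item $T=\lceil L^{2/5}\rceil$ and $F=2^T$;
\item $J$ is the largest integer with $F^{J+3d}\le n$, and $\mu=nF^{-J}$;
\item $b$ is the largest power of two with $b^{2d+2}\le L^{1/5}$;
\item $K$ is the least integer with $b^K\ge\mu b^{2d+1}$.
\end{itemize}
Then $J=\Theta(L^{3/5})$, $\log\mu=\Theta(T)$ and $K=\Theta(T/\log L)$. Our goal is a network of size $O(n(JK)^{d-1})$.

Call an $F$-adic cell of level $J$ a \emph{window}. Windows have $O(J^{d-1})$ shapes, and each contains $\mu$ points in expectation. When working in a window, we rescale it to the unit cube. Put $\eta=1/(\mu b)$.

\begin{Claim}\label{c:random}
With probability $1-o(1)$, the following holds for every window and every reflection of its axes. The window contains at most $6\mu$ points, and for every location $q$ in it, only $O(K^{d-1})$ of them satisfy $p\le q$ and $\prod_i(q_i-p_i)<\eta$.
\end{Claim}

\begin{proof}
Round each coordinate of $q$ up to a multiple of $\eta$, or to $1$. This increases the product by at most $d\eta$, and leaves $n^{1+o(1)}$ choices of window, reflection and location. The set $\{\delta\in[0,1]^d:\prod_i\delta_i<(d+1)\eta\}$ has volume $O(\eta\log^{d-1}(1/\eta))$. So for each choice, the expected number of points in question is $O(T^{d-1}/b)$.

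A binomial variable $X$ satisfies $\Pr[X\ge x]\le2^{-x}$ whenever $x\ge6\,\mathbb{E}X$. By a union bound, every count is $O(T^{d-1}/b+L)$, which is $O(K^{d-1})$ because $d\ge4$. The same inequality bounds the number of points in each window, since $\mu\ge L$.
\end{proof}

Assume that the claim holds. We again prepare for three kinds of queries.

\emph{Table queries.} Split each $F$-adic cell of level less than $J$ into an $F\times\dots\times F$ grid. Create a vertex for each grid cell, fed by its points, and one for each box made of grid cells, fed by those cells. This takes $O(nJ^d+J^dF^{J}F^{3d})=O(nJ^d)$ edges, and a query takes one edge.

\emph{Orthant queries.} In each window and for each orientation, apply Lemma~\ref{l:product} to the points and the apexes of the queries. Since $b^{2d-K}\le\eta$, Claim~\ref{c:random} lets us connect the remaining pairs by $O(K^{d-1})$ direct edges per query. The networks on the hubs cost $O(\mu b^{2d+2}TK^{d-3})=O(\mu K^{d-1})$, because $b^{2d+2}T=O(L^{3/5})=O(K^2)$. So the cost is $O(\mu K^{d-1})$ per window and $O(K^{d-1})$ per query.

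\emph{General queries.} Apply Fact~\ref{f:range} in each window. This costs $O(\mu K^{d-1})$ per window and $O((bK)^{d-1}T)$ per query.

There are $n/\mu$ windows of each shape, and $J^d=O((JK)^{d-1})$. So these preparations are within our budget. It remains to connect a box $R=\prod_iI_i$.

Let $\lambda_i$ be the greatest depth of an $F$-adic interval containing $I_i$. If $|\lambda|\ge J$, then $R$ lies in a window and one general query suffices. Otherwise, consider every $F$-adic cell that contains a corner of $R$ and has a shape $j\ge\lambda$ with $|j|\le J$. There are at most $2^d$ such cells of each shape.
\begin{itemize}
\item If $|j|<J$, make a table query for the grid cells contained in $R$.
\item If $|j|=J$ and $j_i>\lambda_i$ for all $i$, then the window contains just one end point of each $I_i$. So $R$ meets it in an orthant, and we make an orthant query.
\item For the other $O(J^{d-2})$ windows, make a general query.
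\end{itemize}
These queries collect only points of $R$. To see that they collect every $p\in R$, let $j_i\ge\lambda_i$ be the greatest depth (possibly infinite) at which the $F$-adic interval containing $p_i$ contains an end point of $I_i$. If $|j|<J$, then the cell of shape $j$ containing $p$ is queried, and the grid cell of $p$ lies in $R$. Otherwise, choose $j'$ with $\lambda\le j'\le j$ and $|j'|=J$. The window of shape $j'$ containing $p$ is queried.

The cost of $R$ is
\[O\big(J^d+J^{d-1}K^{d-1}+J^{d-2}(bK)^{d-1}T\big)=O\big((JK)^{d-1}\big),\]
since $b^{d-1}T=O(L^{3/5})=O(J)$. As $JK=\Theta(L/\log L)$, the upper bound follows.

\subsection{The Lower Bound}

This is essentially Chazelle's argument~\cite{ChOff}, which we give for random points. Let $D=\lfloor\log(n/L^{d-1})\rfloor$ and $t=\lceil3d\log L\rceil$. As boxes, take all $2$-adic cells of level $D$ whose shape has $s_2,\dots,s_d$ divisible by $t$. The number $\sigma$ of shapes is $\Theta((L/\log L)^{d-1})$, and it is at most $L^{d-1}$. So there are $\sigma2^D\le n$ boxes. Any two of them intersect in volume at most $2^{-D-t}$.

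Call a point $p$ \emph{good} if no other point lies in two of the $\sigma$ boxes containing $p$. A point fails to be good with probability at most $n\sigma^22^{-D-t}\le2L^{-3}$. By Markov's inequality, at least $n/2$ points are good with probability $1-o(1)$.

Fix a network, a good point $p$, a box $R$ containing it, and a path from $p$ to $R$. Let $(u,u')$ be the first edge of the path such that $u'$ is either the sink $R$ or reachable from a second source. Then $p$ is the only source that reaches $u$. Since $p$ is good, $R$ is the only sink reachable from $u'$. So the edge determines the pair $(p,R)$, and the network has at least $n\sigma/2$ edges. This proves Theorem~\ref{thm:main}(b).\qed

\section{Conclusion}

The bound $n\log^{d-1}n$ is not optimal for Manhattan networks, Steiner TC-spanners or idempotent range sums in any dimension $d\ge4$. For range sums over uniform points, Chazelle's lower bound is the right answer. Three questions remain.

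Can the last factor $(\log\log n)^2$ be removed for arbitrary points? Lemma~\ref{l:hubs} gives an input-dependent analogue of one bit-reversal matrix, but we do not know an analogue of a product of two.

Do three dimensions allow networks of size $o(n\log^2n)$? Our constructions need two coordinates to locate a hub, and gain only from having two more.

Finally, is any such saving possible for ordinary addition, where each source must reach each sink by at most one path?

\end{document}
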